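\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,geometry,enumerate,hyperref}

\newcommand{\md}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\KS}{\mathcal{KS}}
\newcommand{\dARC}{\mathrm{dim}_{\mathrm{ARC}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\osc}{osc}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myrmk}[mythm]{Remark}

\begin{document}

\title{{\large A short proof of weak monotonicity for Korevaar-Schoen spaces\\ on Sierpi\'nski carpets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof of Meng Yang's theorem that Korevaar-Schoen energies on generalized Sierpi\'nski carpets are weakly monotone when $p$ exceeds the Ahlfors regular conformal dimension. The proof starts from the definition of the scaling factor and does not use the construction of $p$-energy. It rests on one recursion, obtained by reflecting a single path.
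\end{abstract}

\section{Introduction}

On a fractal, the $p$-energy $\int|\nabla f|^p$ can be replaced by averaged difference quotients. For a metric measure space $(K,d,\mu)$ and $f\in L^p(K;\mu)$, these are
$$E_{p,\delta}(f,r)=\frac{1}{r^{p\delta}}\int_K\frac{1}{\mu(B(x,r))}\int_{B(x,r)}|f(x)-f(y)|^p\,\md\mu(y)\,\md\mu(x).$$
The functions with $\varlimsup_{r\downarrow0}E_{p,\delta}(f,r)<+\infty$ form the Korevaar-Schoen space $\KS^{p,\delta}(K)$. Baudoin \cite{Bau24} introduced the weak monotonicity condition $\calP(p,\delta)$, which requires
$$\sup_{r>0}E_{p,\delta}(f,r)\le C\varliminf_{r\downarrow0}E_{p,\delta}(f,r)\qquad\text{for all }f\in\KS^{p,\delta}(K).$$
He derived Sobolev inequalities from it, verified it on the Vicsek set and the Sierpi\'nski gasket, and asked whether it holds on the Sierpi\'nski carpet.

Yang \cite{Yan23} answered this question for all generalized Sierpi\'nski carpets and all $p>\dARC(K,d)$. His proof takes four estimates from Shimizu's construction of $p$-energy \cite{Shi24}, including a discrete weak monotonicity, a Poincar\'e inequality and a H\"older estimate. It then adds a chaining argument, a decomposition into annuli and an absorption step. Murugan and Shimizu \cite{MS25} treated the standard carpet for all $p>1$. Kajino and Shimizu \cite{KS24} deduced the condition from the conductive homogeneity of Kigami \cite{Kig23}. Very recently, Murugan \cite{Mur26} proved a discrete Poincar\'e inequality and conductive homogeneity on all generalized carpets in the larger range $p>1$, by a multiscale analysis of minimizing flows. In each of these approaches, most of the work goes into a potential theory on the approximating graphs.

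Our aim is to prove Yang's theorem without that theory. We use only the two facts by which \cite{Yan23} sets up the statement: the scaling factor $\rho_p$ is defined by a limit, and the hypothesis $p>\dARC(K,d)$ means $\rho_p>1$. The idea is the following. Let $R_m$ be the largest oscillation of a function of unit energy on the level $m$ graph. The definition of $\rho_p$ provides a cheap path across the carpet. The mirror images of this path form a connected set which enters every cell of a fixed level $k$. This gives
$$R_{m+k}\le2R_m+C_k\rho_p^{m/p},$$
and hence $R_m\le C\rho_p^{m/p}$ once $k$ is large. The theorem follows by applying this bound to the cell averages of $f$.

Several ingredients have earlier sources. Folding and reflecting paths on carpets goes back to Barlow and Bass \cite{BB89,BB99}. Our use of it is closest to the modulus estimates of Bourdon and Kleiner \cite{BK13} and Kigami \cite[Chapter 4]{Kig23}. Proposition \ref{prop1} adapts the usual proof that combinatorial modulus is submultiplicative \cite{BK13,Car13}. The bound on $R_m$ is itself known, see \cite[Section 4]{Shi24} and \cite{Kig23}. The principle that small cells are negligible when $\rho_p>1$ comes from Kusuoka and Zhou \cite{KZ92}, and it also drives the short planar argument for $p=2$ of Cao, Qiu and Wang \cite{CQW26}. The final use of Jensen's inequality is standard, compare \cite[Section 7]{MS25} and \cite[Section 5]{KS24}. What we add is the direct recursion for $R_m$ and the direct passage from it to the theorem. These make Poincar\'e constants, neighbor disparity constants, flows and two-sided resistance estimates unnecessary.

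Section \ref{sec_result} contains the definitions and the statement, and Section \ref{sec_proof} contains the proof.

\section{Result}\label{sec_result}

Fix integers $D\ge2$, $a\ge3$ and a non-empty set $S\subsetneq\{0,\ldots,a-1\}^D$. Let $K\subseteq\R^D$ be the non-empty compact set with $K=a^{-1}(K+S)$. Put $Q_0=[0,1]^D$ and $Q_1=a^{-1}(Q_0+S)$, and let $\calG$ be the finite group of isometries of $Q_0$.

\begin{mydef}\label{def_GSC}
The set $K$ is a \emph{generalized Sierpi\'nski carpet} if
\begin{enumerate}[(1)]
\item $Q_1$ is invariant under $\calG$;
\item the interior of $Q_1$ is connected;
\item the non-diagonality condition of \cite[Subsection 2.2]{BBKT10} holds;
\item $Q_1$ contains $[0,1]\times\{0\}^{D-1}$.
\end{enumerate}
\end{mydef}

We never use (3), so it does not matter which version of it is adopted.

Let $K$ be such a carpet, with the Euclidean metric $d$. Put $N_*=\#S$ and $\alpha=\log N_*/\log a$. We label cells by lattice points. Let $W_0=\{0\}$ and $W_{n+1}=aW_n+S$, so that $W_n\subseteq\{0,\ldots,a^n-1\}^D$, and let $K_w=a^{-n}(K+w)$ for $w\in W_n$. Throughout, $w_i$ is the $i$-th \emph{coordinate} of $w$. For $w\in W_n$ and $z\in W_m$ we write
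$$wz=a^mw+z\in W_{n+m}.$$
The \emph{blocks} $wW_m$, $w\in W_n$, partition $W_{n+m}$.

Let $\mu$ be the self-similar probability measure on $K$ with equal weights. It is $\alpha$-Ahlfors regular, each cell of level $n$ has measure $N_*^{-n}$, and distinct cells of the same level overlap in a null set.

For $w,v\in W_n$, write $w\sim v$ if $\max_i|w_i-v_i|\le1$, which includes the case $w=v$. By (1) and (4), $K$ contains the vertices of $Q_0$, so $w\sim v$ if and only if $K_w\cap K_v\ne\emptyset$. The set $U(w)=\{v\in W_n:v\sim w\}$ has at most $3^D$ elements. For $p\ge1$ and $u:W_n\to\R$, put
$$|\nabla u|(w)=\Big(\sum_{v\sim w}|u(w)-u(v)|^p\Big)^{1/p},\qquad\calE(u)=\sum_{w\in W_n}|\nabla u|(w)^p.$$

Call $h:W_{l+n}\to\R$ \emph{admissible for} $w\in W_l$ if $h=0$ on $wW_n$ and $h=1$ outside $U(w)W_n$. For $n\ge1$, the conductance constant is
$$\calC^{(n)}=\sup_{l\ge1,\ w\in W_l}\min\{\calE(h):h:W_{l+n}\to\R\text{ is admissible for }w\}.$$
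The scaling factor and the exponent are defined by
\begin{equation}\label{eqn_rho}
\rho_p=\lim_{n\to+\infty}\big(\calC^{(n)}\big)^{-1/n}\in(0,+\infty),\qquad\beta_p=\frac{\log(N_*\rho_p)}{\log a},
\end{equation}
where the limit exists by \cite[Theorem 3.4]{Shi24}.

The Ahlfors regular conformal dimension $\dARC(K,d)\ge1$ is the infimum of the Hausdorff dimensions of the Ahlfors regular spaces quasisymmetric to $(K,d)$. As in \cite{Yan23}, it enters through the equivalence
\begin{equation}\label{eqn_ARC}
p>\dARC(K,d)\iff\rho_p>1,
\end{equation}
see \cite[Theorem 1.3]{Car13} or \cite[Theorems 4.6.9 and 4.7.6]{Kig20}.

Fix any $c$ such that $d(x,y)<ca^{-n}$ whenever $n\ge1$, $x\in K_w$, $y\in K_v$ and $w\sim v$ in $W_n$. For instance, $c=3\sqrt D$ will do. For $n\ge0$, put
$$A^{(n)}(f)=a^{(\alpha+\beta_p)n}\int_K\int_{B(x,ca^{-n})}|f(x)-f(y)|^p\,\md\mu(y)\,\md\mu(x),$$
and note that $a^{\alpha+\beta_p}=N_*^2\rho_p$. The following is the main theorem of \cite{Yan23}, where it is stated for $n\ge1$ and $f\in\KS^{p,\beta_p/p}(K)$.

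\begin{mythm}\label{thm_main}
Let $p>\dARC(K,d)$. There is a constant $C$ such that every $f\in L^p(K;\mu)$ satisfies
$$\sup_{n\ge0}A^{(n)}(f)\le C\varliminf_{n\to+\infty}A^{(n)}(f).$$
\end{mythm}

The condition $\calP(p,\beta_p/p)$ follows at once. Indeed, for $n\ge0$ and $ca^{-n-1}<r\le ca^{-n}$, Ahlfors regularity gives $C^{-1}A^{(n+1)}(f)\le E_{p,\beta_p/p}(f,r)\le CA^{(n)}(f)$. For $r\ge c$ every ball of radius $r$ equals $K$, so $E_{p,\beta_p/p}(f,r)$ is non-increasing there.

\section{Proof}\label{sec_proof}

Fix $p>\dARC(K,d)$ and write $\rho=\rho_p$. The letter $C$ denotes positive constants depending only on $D,a,S,p,c$. Paths and connected subsets of $W_m$ refer to the relation $\sim$, and $\norm{\cdot}_p$ is the $\ell^p$-norm for the counting measure. For $g:W_m\to[0,+\infty)$ and $V\subseteq W_m$, write $g(V)=\sum_{z\in V}g(z)$. In this notation a path stands for the set of its points. Summing along a simple path gives
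\begin{equation}\label{eqn_osc}
\osc_Vu:=\max_Vu-\min_Vu\le|\nabla u|(V)\qquad\text{if $V$ is connected.}
\end{equation}

By (1), the group $\calG$ acts on each $W_m$, through the permutations of coordinates and the reflections $\sigma_i:z_i\mapsto a^m-1-z_i$. The action preserves $\sim$, and $s(wz)=s(w)s(z)$ for $s\in\calG$.

A \emph{crossing} of $W_m$ is a connected subset on which some coordinate takes both values $0$ and $a^m-1$. Crossings exist by (4).

The proof consists of four propositions. The first extracts a cheap crossing from the definition of $\rho$.

\begin{myprop}\label{prop1}
For every $m\ge1$ and $g:W_m\to[0,+\infty)$, there is a crossing $\gamma$ of $W_m$ with
$$g(\gamma)\le C\rho^{m/p}\norm{g}_p.$$
\end{myprop}

\begin{proof}
We may assume that the minimum of $g(\gamma)$ over all crossings is positive, and by scaling that it equals $1$. It suffices to show that
\begin{equation}\label{eqn_sub}
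\calC^{(n+m)}\le C\norm{g}_p^p\,\calC^{(n)}\qquad\text{for all }n\ge1.
\end{equation}
Indeed, iteration then gives $\calC^{(1+jm)}\le(C\norm{g}_p^p)^j\calC^{(1)}$. Taking $j$-th roots and using (\ref{eqn_rho}), we get $1\le C\rho^m\norm{g}_p^p$, which is the assertion.

Let $w\in W_l$, and let $h:W_{l+n}\to\R$ be admissible for $w$ with $\calE(h)\le\calC^{(n)}$. Define the folding map $\varphi:W_{l+n+m}\to W_m$ by
$$\varphi(vz)=\sigma_1^{v_1}\cdots\sigma_D^{v_D}(z),\qquad v\in W_{l+n},\ z\in W_m.$$
It maps each block $vW_m$ bijectively onto $W_m$. In each coordinate it is the zigzag $0,1,\ldots,a^m-1,a^m-1,\ldots,1,0,0,1,\ldots$, so it preserves $\sim$. On $W_{l+n+m}$, consider the weight
$$b=(g\circ\varphi)\sum_{v\in W_{l+n}}|\nabla h|(v)\,\mathbf{1}_{U(v)W_m}.$$
Since $\#U(v)\le3^D$, we have $\norm{b}_p^p\le3^{Dp}\norm{g}_p^p\,\calE(h)$.

We claim that $b(\eta)\ge1$ for every path $\eta$ from $wW_{n+m}$ to the complement of $U(w)W_{n+m}$. Let $V$ be the set of $v\in W_{l+n}$ such that $\eta$ visits $vW_m$. It is connected, and it contains a point of $wW_n$ and a point outside $U(w)W_n$. Hence $|\nabla h|(V)\ge1$ by (\ref{eqn_osc}). These two points differ by more than $a^n>2$ in some coordinate, so no $U(v)$ contains $V$. Given $v\in V$, we can therefore follow $\eta$, forwards or backwards, from a point of $vW_m$ until just before it leaves $U(v)W_m$. Along this piece, for some $i$ and some $t\in\{v_i-1,v_i+1\}$, the $i$-th coordinate takes every integer value in $[ta^m,(t+1)a^m)$. So $\varphi$ maps the piece onto a crossing, and
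$$b(\eta)\ge\sum_{v\in V}|\nabla h|(v)\cdot(g\circ\varphi)\big(\eta\cap U(v)W_m\big)\ge|\nabla h|(V)\ge1.$$

Give each edge $\{z,z'\}$ of $W_{l+n+m}$ the length $b(z)+b(z')$, and let $H$ be the distance from $wW_{n+m}$, truncated at $1$. By the claim, $H$ is admissible for $w$. Since $|H(z)-H(z')|\le b(z)+b(z')$ for $z\sim z'$, we have $\calE(H)\le C\norm{b}_p^p\le C\norm{g}_p^p\,\calC^{(n)}$. This proves (\ref{eqn_sub}).
\end{proof}

The second proposition shows that the mirror images of a crossing join up.

\begin{myprop}\label{prop2}
Let $m\ge0$, let $\gamma$ be a crossing of $W_m$, and let $\Gamma=\bigcup_{s\in\calG}s(\gamma)$. Then $W_k\Gamma=\{wz:w\in W_k,\ z\in\Gamma\}$ is connected for every $k\ge0$.
\end{myprop}

\begin{proof}
We may assume that $z_1$ takes the values $0$ and $a^m-1$ on $\gamma$. Each of the integer-valued functions
$$2z_1-(a^m-1),\quad z_1-z_2,\quad\ldots,\quad z_1-z_D$$
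takes a non-positive and a non-negative value on $\gamma$, and changes by at most $2$ in one step. So each takes a value in $\{-1,0,1\}$ at some $z\in\gamma$. At that point $s(z)\sim z$, where $s=\sigma_1$ for the first function, and $s$ exchanges the coordinates $1$ and $j$ for the function $z_1-z_j$. For these $D$ reflections $s$, the set $\gamma\cup s(\gamma)$ is thus connected, and so is $t(\gamma)\cup ts(\gamma)$ for every $t\in\calG$. As these reflections generate $\calG$, the set $\Gamma$ is connected. It is therefore a $\calG$-invariant crossing.

By induction on $k$, it remains to show that if $\Gamma$ is a $\calG$-invariant crossing of $W_m$, then $S\Gamma$ is one of $W_{m+1}$. Clearly $S\Gamma$ is invariant, and by (4) its first coordinate takes both extreme values. Suppose that $w,w'\in S$ and that $w'-w$ is the $i$-th unit vector. Choose $z\in\Gamma$ with $z_i=a^m-1$. Then $wz\sim w'\sigma_i(z)$, so $w\Gamma\cup w'\Gamma$ is connected. By (2), any two cubes of $Q_1$ are joined by a chain of cubes of $Q_1$ in which consecutive ones share a $(D-1)$-dimensional face. Hence $S\Gamma$ is connected.
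\end{proof}

The case $m=0$ shows that every $W_k$ is connected. So there is a least constant $R_m\in[1,+\infty)$ such that
$$\osc_{W_m}u\le R_m\,\calE(u)^{1/p}\qquad\text{for all }u:W_m\to\R.$$
The third proposition is the main step.

\begin{myprop}\label{prop3}
We have $R_m\le C\rho^{m/p}$ for all $m\ge0$.
\end{myprop}

\begin{proof}
By (\ref{eqn_ARC}), we can fix $k$ with $\rho^{k/p}\ge4$. Let $m\ge1$ and $u:W_{k+m}\to\R$ with $\calE(u)=1$. Define
$$g(z)=\sum_{w\in W_k}\sum_{s\in\calG}|\nabla u|\big(w\,s(z)\big),\qquad z\in W_m,$$
so that $\norm{g}_p\le N_*^k\,\#\calG$. Take $\gamma$ from Proposition \ref{prop1} and $\Gamma$ from Proposition \ref{prop2}. By (\ref{eqn_osc}),
$$\osc_{W_k\Gamma}u\le|\nabla u|(W_k\Gamma)\le g(\gamma)\le C\rho^{m/p}.$$
Every block $wW_m$ meets $W_k\Gamma$. It is a translate of $W_m$, so $u$ oscillates by at most $R_m$ on it. Hence
$$R_{m+k}\le2R_m+C\rho^{m/p}.$$
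The numbers $r_m=\rho^{-m/p}R_m$ thus satisfy $r_{m+k}\le\frac12r_m+C$ for $m\ge1$, so they are bounded.
\end{proof}

The fourth proposition transfers this bound to $K$. For $u:W_m\to\R$, define the step function $\widehat u$ on $K$ by $\widehat u(x)=u(z)$, where $z$ is the lexicographically first point of $W_m$ with $x\in K_z$.

\begin{myprop}\label{prop4}
For all $0\le n\le m$ and $u:W_m\to\R$, we have $A^{(n)}(\widehat u)\le C\rho^m\calE(u)$.
\end{myprop}

\begin{proof}
For $0\le l\le m$ and $w\in W_l$, let $e(w)$ be the $\ell^p$-norm of $|\nabla u|$ on $wW_{m-l}$, so that $\sum_we(w)^p=\calE(u)$. If $w\sim w'$, then $K_w\cap K_{w'}\ne\emptyset$, so there are $v\in wW_{m-l}$ and $v'\in w'W_{m-l}$ with $v\sim v'$. Since $|u(v)-u(v')|\le e(w)$, passing through $v$ and $v'$ gives
\begin{equation}\label{eqn_block}
|u(z)-u(z')|\le2R_{m-l}\big(e(w)+e(w')\big)\qquad\text{for }z\in wW_{m-l},\ z'\in w'W_{m-l}.
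\end{equation}

Fix an integer $j\ge0$ with $a^j\ge c$, and take $l=\max\{n-j,0\}$. If $x\in K_w$, $y\in K_{w'}$ with $w,w'\in W_l$ and $d(x,y)<ca^{-n}$, then $w\sim w'$. This is trivial for $l=0$, and otherwise it holds because disjoint cells of level $l$ are at distance at least $a^{-l}\ge ca^{-n}$. By (\ref{eqn_block}) and Proposition \ref{prop3},
$$A^{(n)}(\widehat u)\le C(N_*^2\rho)^n\sum_{w\sim w'}N_*^{-2l}\rho^{m-l}\big(e(w)^p+e(w')^p\big)\le C(N_*^2\rho)^j\rho^m\calE(u).$$
Since $j$ depends only on $a$ and $c$, this is the assertion.
\end{proof}

It remains to apply this to cell averages.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $u_m(z)=N_*^m\int_{K_z}f\,\md\mu$ for $m\ge1$ and $z\in W_m$. Jensen's inequality and the choice of $c$ give
$$\rho^m\calE(u_m)\le(N_*^2\rho)^m\sum_{z\sim z'}\int_{K_z}\int_{K_{z'}}|f(x)-f(y)|^p\,\md\mu(y)\,\md\mu(x)\le A^{(m)}(f).$$
By Proposition \ref{prop4}, we obtain $A^{(n)}(\widehat u_m)\le CA^{(m)}(f)$ for $m\ge n$.

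Now $\widehat u_m\to f$ in $L^p(K;\mu)$, because this holds for continuous $f$ and the maps $f\mapsto\widehat u_m$ are linear contractions. For fixed $n$, the seminorm $A^{(n)}(\cdot)^{1/p}$ is continuous on $L^p(K;\mu)$. Letting $m\to+\infty$, we conclude that $A^{(n)}(f)\le C\varliminf_{m\to+\infty}A^{(m)}(f)$ for every $n\ge0$.
\end{proof}

\begin{myrmk}
The space $\KS^{p,\beta_p/p}(K)$ contains non-constant functions. This is separate from the theorem, and \cite{Yan23} quotes it from \cite{Shi24}. It also follows from the estimates above.

For $u:W_{l+m}\to\R$, put $\bar u(w)=u(w0)$, where $w\in W_l$ and $0\in W_m$. By (\ref{eqn_block}), $\calE(\bar u)\le CR_m^p\calE(u)$. Also $\osc u\le\osc\bar u+2R_m\calE(u)^{1/p}$, so $R_{l+m}\le CR_lR_m$. A function admissible for $0\in W_1$ takes both values $0$ and $1$, so $R_{n+1}^p\calC^{(n)}\ge1$. Thus $(CR_m)^j\ge R_{jm}\ge(\calC^{(jm-1)})^{-1/p}$ for $m\ge1$ and $j\ge2$, and letting $j\to+\infty$ gives $CR_m\ge\rho^{m/p}$.

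For large $m$ there are therefore $u_m:W_m\to[0,1]$ with oscillation $1$ and $\rho^m\calE(u_m)\le C$. By (\ref{eqn_block}) and Proposition \ref{prop3}, $|\widehat u_m(x)-\widehat u_m(y)|\le C\rho^{-l/p}$ whenever $d(x,y)<a^{-l}$ and $l\le m$. By the diagonal argument of Arzel\`a and Ascoli, a subsequence of $\widehat u_m$ converges uniformly to a continuous function $f$ with oscillation $1$. Proposition \ref{prop4} gives $\sup_nA^{(n)}(f)\le C$, so $f\in\KS^{p,\beta_p/p}(K)$.
\end{myrmk}

\end{document}
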